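\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ibb}{\mathbb{I}}
\newcommand{\up}{\overline{\vartheta}}
\newcommand{\lo}{\underline{\vartheta}}
\newcommand{\vdet}{\vartheta_{\rm det}}
\newcommand{\vlp}{\vartheta_{\rm LP}}
\newcommand{\Cl}{\underline{C}}
\newcommand{\Cu}{\overline{C}}

\title{A Sharp Minimax Theorem for Channel Coding\\ in the Presence of a Jammer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An encoder and a decoder try to minimize the average probability of error over $n$ uses of a discrete memoryless channel. A jammer, who selects the channel from a given family, tries to maximize it. Jose and Kulkarni proved that for a finite family the min-max and max-min values of this game have a common limit at all but finitely many rates. We show that under a positive dispersion condition no rate need be excluded: the two values differ by $O(n^{-1/2})$, uniformly in the size of the code. The family may be any compact set of channels, and deterministic codes suffice. The order $n^{-1/2}$ is optimal. Without the dispersion condition the minimax theorem is false, already for two states, and the supremum of the limiting gap over all families and rates is exactly $1/e$. For finite families with positive dispersion we give a single-letter formula for the limiting value at every rate. The same formula determines the second-order capacity of an arbitrary mixed memoryless channel, previously known for well-ordered mixtures. The main tool is an operation on joint types which divides the false-acceptance probability of a relaxed code by a constant, at a cost of $O(n^{-1/2})$ in all states at once.
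\end{abstract}

\section{Introduction}

A code that must work against a jammer can be judged in two ways. One may fix the code and let the jammer respond, or fix the jammer's random strategy and let the designer of the code respond. Jose and Kulkarni~\cite{JK} asked whether the two answers agree, in the following zero-sum game. A message $S$, uniform on $\{1,\dots,M\}$, is sent over $n$ uses of a channel $W_\theta$ and decoded as $\widehat S$. The jammer draws the state $\theta\in\Theta$ from a distribution $q$, and the state stays fixed for the whole block. The encoder and decoder do not know $\theta$. They may randomize privately but share no randomness. The \emph{upper} and \emph{lower values} are
\[
\up(n,M)=\min_{\rm codes}\ \max_q\ \Pbb[S\ne\widehat S],\qquad
\lo(n,M)=\max_q\ \min_{\rm codes}\ \Pbb[S\ne\widehat S].
\]
The first is the least error probability of a compound channel. The second is that of the worst mixed channel formed from the same family. The error probability is not convex in the code, so the two need not be equal.

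The main theorem of~\cite{JK} concerns finite $\Theta$ and $M=\lceil e^{nR}\rceil$. It states that both values converge to
\begin{equation}\label{eq:U}
U(R)=\sup_q\ \inf_P\ q\{\theta: I_\theta(P)\le R\}
\end{equation}
whenever the step function $U$ is continuous at $R$. Here $I_\theta(P)$ is the mutual information of $W_\theta$ under the input distribution $P$. The jumps of $U$ are left out, although they are the rates at which one would want to operate: they are the $\epsilon$-capacities of the compound channel. Does the minimax theorem hold there? If so, what is the value, and how fast does the gap close?

The answers depend on dispersion. We call $R$ \emph{degenerate} if it is the capacity of a subfamily, attained by an input for which some binding state has zero information variance (Definition~\ref{def:deg}). No positive rate is degenerate if each channel has an output letter that can be reached from every input. This covers all channels with positive entries, erasure channels and Z-channels. For an arbitrary compact family we prove the following.

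\begin{enumerate}
\item If $R$ is nondegenerate, then for all $M$ with $\frac1n\log M$ close to $R$,
\[
0\le\up(n,M)-\lo(n,M)\le c/\sqrt n .
\]
If no rate is degenerate, one constant $c$ serves for all $n$ and $M$. The bound still holds when $\up$ is restricted to deterministic codes and $\lo$ is replaced by its linear programming relaxation (Theorem~\ref{thm:main}).
\item The order $n^{-1/2}$ cannot be improved, even for two states (Theorem~\ref{thm:tight}(c)).
\item With no hypothesis, the gap is at most $1/e+O(1/n)$ (Theorem~\ref{thm:universal}). At a degenerate rate it need not vanish, and the constant $1/e$ is best possible (Theorem~\ref{thm:tight}(a),(b)).
\item For finite $\Theta$, the limiting value at every nondegenerate rate has a single-letter expression, as does the limit along $\log M=nR+r\sqrt n$ (Theorem~\ref{thm:value}).
\end{enumerate}

The value at a jump is in general neither of the one-sided limits of $U$. For example, take two states with no degenerate rate. Suppose the compound capacity $\Cl$ and the individual capacities satisfy $\Cl<C_1<C_2$. Then the limit is $1/2$ for $\Cl<R<C_1$ and $1$ for $R>C_1$, while at $R=C_1$ it is $2/3$.

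To bound the gap we do not compute either value to precision $n^{-1/2}$. That would require third-order terms, which for compound channels need not even be logarithmic~\cite{Pol}. Instead we start from an optimal solution of the linear program and modify it so that it supports a constant factor more messages, at a cost of $O(n^{-1/2})$. This is exactly the room needed to round it to a deterministic code.

\subsection{Related Work}

Compound channels go back to Blackwell, Breiman and Thomasian~\cite{BBT}. Ahlswede and Wolfowitz~\cite{AW} determined the $\epsilon$-capacity of a finite compound channel under average error for all but finitely many $\epsilon$. For finite families, the sufficiency of deterministic codes at first order is thus due to them. The achievability scheme of~\cite{JK} announces a randomly chosen codebook in a prefix, as in Ahlswede's elimination technique~\cite{Ahl}. Vora and Kulkarni~\cite{VK} proved first- and second-order minimax theorems for a different game, in which the state may change with every symbol.

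For a single channel, the linear program below is the one of Matthews~\cite{Mat}, which is equivalent to the minimax converse of Polyanskiy, Poor and Verd\'u~\cite{PPV}. Barman and Fawzi~\cite{BF} rounded it within a factor $1-1/e$. Elkayam and Feder~\cite{EF} expressed the random coding error as an average of this converse over code sizes. Section~\ref{sec:upper} extends these two ideas to an unknown state. The optimality of $1/e$ proved here is a different statement from the one in~\cite{BF}: it compares codes with and without common randomness, on a fixed memoryless family.

Yagi, Han and Nomura~\cite{YHN} proved a second-order direct theorem for general mixed memoryless channels, and a converse for well-ordered ones. Corollary~\ref{cor:mixed} gives the general answer and shows that their direct bound is not always tight. The improvement comes from moving the input distribution by an amount of order $n^{-1/2}$. This idea is due to Polyanskiy~\cite{Pol}, who used it to find the dispersion of compound channels under regularity assumptions.

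\subsection{Organization}

Section~\ref{sec:form} formulates the game. Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:upper} gives upper bounds valid at all rates. Section~\ref{sec:main} proves the minimax theorem and computes the value. Section~\ref{sec:tight} shows that the bounds are tight, and Section~\ref{sec:concl} concludes. Three technical proofs are in the appendices.

\subsection{Notation}

Logarithms are natural, $[K]=\{1,\dots,K\}$, and $\Ibb\{\cdot\}$ is an indicator. For a type $T$ of length $n$, $\X_T$ is the set of words of that type. A distribution on words is \emph{exchangeable} if it is constant on each $\X_T$. We write $\Phi_v$ for the distribution function of a centered Gaussian of variance $v$, with $\Phi_0(z)=\Ibb\{z\ge0\}$. Constants, including those in $O(\cdot)$, may depend on the family and on $R$. Unless stated otherwise they do not depend on $n$, $M$ or the state.

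\section{Background and Problem Formulation}\label{sec:form}

\subsection{The game}

Let $\A,\B$ be finite alphabets. Let $\{W_\theta\}_{\theta\in\Theta}$ be a nonempty compact set of channels from $\A$ to $\B$; we identify $\theta$ with $W_\theta$. A \emph{stochastic code} with $M\ge2$ messages is a pair of kernels $Q_{X|S}$ from $[M]$ to $\A^n$ and $Q_{\widehat S|Y}$ from $\B^n$ to $[M]$. Its success probability in state $\theta$ is
\[
s_\theta=\frac1M\sum_{m,x,y}Q_{X|S}(x|m)\,W^n_\theta(y|x)\,Q_{\widehat S|Y}(m|y).
\]
For a Borel probability measure $q$ on $\Theta$, let $\vartheta(q;n,M)$ be the minimum of $1-\int s_\theta\,dq$ over all codes. This is the least error probability of the mixed channel $W_q=\int W_\theta^n\,dq$. Thus
\[
\lo(n,M)=\max_q\vartheta(q;n,M),\qquad \up(n,M)=1-\max_{\rm codes}\min_\theta s_\theta .
\]
Let $\vdet(n,M)$ be the upper value when both kernels are required to be deterministic. By the minimax theorem, $\lo$ is also the upper value when common randomness is allowed.

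\subsection{Capacities and degenerate rates}

For a distribution $P$ on $\A$, write $PW_\theta$ for the output distribution and $P_\theta(a|b)=P(a)W_\theta(b|a)/PW_\theta(b)$ for the posterior. The conditional information variance is
\[
V_\theta(P)=\sum_aP(a)\,{\rm Var}_{B\sim W_\theta(\cdot|a)}\Big[\log\frac{W_\theta(B|a)}{PW_\theta(B)}\Big].
\]
For fixed $a$, the logarithm differs from $\log P_\theta(a|B)$ by a constant. Since $z\log^2z\le1$ on $[0,1]$, it follows that $V_\theta(P)\le|\A|$.

For $\Theta'\subseteq\Theta$ put $C(\Theta')=\max_P\inf_{\theta\in\Theta'}I_\theta(P)$, and let $\Cl=C(\Theta)$. As in~\cite{JK} we assume $\Cl>0$. Nothing is lost: if $\Cl=0$, some channel has identical rows and all the values equal $1-1/M$.

We use the compound channel coding theorem~\cite{BBT}, \cite[Ch.~10]{CK} in the following form. At any rate below $\Cl$ there are deterministic codes whose maximal error probability is exponentially small, uniformly in $\theta$. Passing to subcodes gives
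\begin{equation}\label{eq:small}
\vdet(n,M)=O(1/n)\qquad\text{for }M\le e^{n\Cl/2}.
\end{equation}

\begin{definition}\label{def:deg}
A rate $R>0$ is \emph{degenerate} if there are $\Theta'\subseteq\Theta$, a distribution $P$ and a state $\theta\in\Theta'$ such that
\[
C(\Theta')=\inf_{\theta'\in\Theta'}I_{\theta'}(P)=I_\theta(P)=R\qquad\text{and}\qquad V_\theta(P)=0 .
\]
Every other $R>0$ is \emph{nondegenerate}.
\end{definition}

Suppose $V_\theta(P)=0$. Then for each $a$ with $P(a)>0$, the ratio $W_\theta(b|a)/PW_\theta(b)$ takes a single value $c_a$ on the support of $W_\theta(\cdot|a)$. Hence $I_\theta(P)=\sum_aP(a)\log c_a$. If some output letter is reachable from every input, then $\sum_aP(a)c_a=1$, and Jensen's inequality gives $I_\theta(P)=0$. So a family in which each channel has such a letter has no degenerate rate.

\section{Finite Blocklength Lower Bounds}\label{sec:lower}

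A \emph{relaxed code} is a distribution $\pi$ on $\A^n$ together with a \emph{test} $t:\A^n\times\B^n\to[0,1]$. Its \emph{level} and its success probability are
\[
\max_y\sum_x\pi(x)t(x,y)\qquad\text{and}\qquad s_\theta(\pi,t)=\sum_{x,y}\pi(x)W^n_\theta(y|x)t(x,y).
\]
Define
\[
F_\pi(u)=\max\Big\{\min_\theta s_\theta(\pi,t): (\pi,t)\text{ has level at most }u\Big\},\qquad
\vlp(n,M)=1-\max_\pi F_\pi(1/M).
\]
This is the relaxation of~\cite{Mat,JK}, averaged over messages.

\begin{lemma}\label{lem:chain}
We have $\vlp\le\lo\le\up\le\vdet$. The value $\vlp$ is attained with $\pi$ exchangeable and $t$ a function of the joint type.
\end{lemma}
\begin{IEEEproof}
Given a stochastic code, put
\[
\pi(x)=\frac1M\sum_mQ_{X|S}(x|m),\qquad \pi(x)t(x,y)=\frac1M\sum_mQ_{X|S}(x|m)Q_{\widehat S|Y}(m|y).
\]
This relaxed code has level $1/M$ and the same success probabilities. In the variables $(\pi,\pi t)$, the relaxed codes of level at most $1/M$ form a polytope on which $s_\theta$ is linear. The minimax theorem gives $1-\vlp=\min_q\max_{\pi,t}\int s_\theta(\pi,t)\,dq\ge1-\lo$. The other two inequalities are immediate. Averaging an optimal $(\pi,\pi t)$ over permutations of the $n$ positions proves the last claim.
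\end{IEEEproof}

For $x\in\X_T$ and $Y\sim W_\theta^n(\cdot|x)$, let
\[
\imath=\log\frac{W^n_\theta(Y|x)}{(TW_\theta)^n(Y)},\qquad G_\theta(T,\gamma)=\Pbb[\imath\le\gamma].
\]
The variable $\imath$ has mean $nI_\theta(T)$ and variance $nV_\theta(T)$. By Chebyshev's inequality, for $\delta>0$,
\begin{equation}\label{eq:cheb}
G_\theta\big(T,n(I_\theta(T)-\delta)\big)\le\frac{|\A|}{n\delta^2},\qquad
1-G_\theta\big(T,n(I_\theta(T)+\delta)\big)\le\frac{|\A|}{n\delta^2}.
\end{equation}
Let $\widehat I(x,y)$ be the mutual information of the joint type of $(x,y)$. Put
\[
t^\gamma(x,y)=\Ibb\{n\widehat I(x,y)>\gamma\},\qquad \kappa=|\A||\B|+|\A|+1 .
\]
The next lemma collects standard estimates.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item[(a)] If $(\pi,t)$ has level at most $u$, then for every $T,\theta,\gamma$,
\[
\sum_{x\in\X_T}\sum_y\pi(x)W^n_\theta(y|x)t(x,y)\le\pi(\X_T)\big(1-G_\theta(T,\gamma)\big)+ue^\gamma .
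\]
\item[(b)] If $\pi$ is exchangeable, then $(\pi,t^\gamma)$ has level at most $(n+1)^{\kappa-1}e^{-\gamma}$. For $x\in\X_T$ we have $\sum_yW_\theta^n(y|x)t^\gamma(x,y)\ge1-G_\theta(T,\gamma)$.
\item[(c)] With $\gamma^\pm=\log M\pm\kappa\log(n+1)$, every $q$ satisfies
\[
\min_T\int G_\theta(T,\gamma^-)\,dq-\frac1n\ \le\ \vartheta(q;n,M)\ \le\ \min_T\int G_\theta(T,\gamma^+)\,dq+\frac1n .
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:types}.
\end{IEEEproof}

\section{Finite Blocklength Upper Bounds at Arbitrary Rates}\label{sec:upper}

We first show that private randomness is of negligible use.

\begin{lemma}\label{lem:derand}
Let $\Theta_0\subseteq\Theta$ be finite. For every stochastic code there is a deterministic code whose success probability differs by at most $\sqrt{2|\Theta_0|/M}$ in each state of $\Theta_0$.
\end{lemma}
\begin{IEEEproof}
Draw $f(m)\sim Q_{X|S}(\cdot|m)$ and $g(y)\sim Q_{\widehat S|Y}(\cdot|y)$, independently for all $m$ and $y$. The success probability of $(f,g)$ is
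\[
\sigma_\theta=\frac1M\sum_yW_\theta^n\big(y\,|\,f(g(y))\big),
\]
and its mean is $s_\theta$. Given $f$, it is a sum of independent terms in $[0,1/M]$ with total mean at most one. Its conditional variance is therefore at most $1/M$. Also $\Ebb[\sigma_\theta|f]$ is an average of $M$ independent variables in $[0,1]$, so its variance is at most $1/M$. Hence $\Ebb\sum_{\theta\in\Theta_0}(\sigma_\theta-s_\theta)^2\le2|\Theta_0|/M$, and some $(f,g)$ does as well.
\end{IEEEproof}

The next result rounds a relaxed code, with one codebook and one decoder for all states. Throughout, $Z$ denotes the minimum of $M-1$ independent uniform variables on $[0,1]$.

\begin{proposition}\label{prop:round}
If $M\ge n^{2|\A||\B|+3}$, then for every $\pi$,
\[
1-\vdet(n,M)\ge\Ebb F_\pi(Z)-O(1/n),
\]
where the constant depends only on the alphabets.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:round}.
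\end{IEEEproof}

\begin{theorem}\label{thm:universal}
For all $n$ and $M'\ge M$,
\[
1-\vdet(n,M)\ge\frac{M'}M\big(1-e^{-M/M'}\big)\big(1-\vlp(n,M')\big)-O(1/n).
\]
In particular, for every integer $L\ge1$,
\begin{align}
\vdet(n,M)-\vlp(n,M)&\le\frac1e+O(1/n),\label{eq:1e}\\
\vdet(n,M)-\vlp(n,LM)&\le\frac1{2L}+O(1/n).\label{eq:horiz}
\end{align}
\end{theorem}
\begin{IEEEproof}
For $M<n^{2|\A||\B|+3}$ use~\eqref{eq:small}. Otherwise let $\pi$ be optimal for $\vlp(n,M')$. Scaling a test shows that $F_\pi(u)\ge\min\{1,M'u\}F_\pi(1/M')$. Moreover,
\[
\Ebb\min\{1,M'Z\}=M'\int_0^{1/M'}(1-u)^{M-1}du\ge\frac{M'}M\big(1-e^{-M/M'}\big).
\]
Apply Proposition~\ref{prop:round}. For~\eqref{eq:horiz}, use $L(1-e^{-1/L})\ge1-1/(2L)$.
\end{IEEEproof}

This already extends the theorem of~\cite{JK} to infinite families.

\begin{corollary}\label{cor:first}
Let the function $U$ in~\eqref{eq:U} be continuous at $R>0$; this excludes at most countably many rates. If $\frac1n\log M_n\to R$, then $\lo$, $\up$ and $\vdet$ at $(n,M_n)$ all converge to $U(R)$.
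\end{corollary}
\begin{IEEEproof}
The function $U$ is monotone, so it has at most countably many discontinuities. Fix $\delta>0$. Lemma~\ref{lem:types}(c), \eqref{eq:cheb} and the uniform continuity of $I_\theta(P)$ give
\[
U(R-\delta)-o(1)\le\lo(n,M_n)\le U(R+\delta)+o(1).
\]
The same holds with $nM_n$ in place of $M_n$. Finally $\vdet(n,M_n)\le\lo(n,nM_n)+O(1/n)$ by~\eqref{eq:horiz}.
\end{IEEEproof}

\section{Asymptotic Equality of $\up$ and $\lo$ at Nondegenerate Rates}\label{sec:main}

The variable $Z$ is typically within a constant factor of $1/M$. To improve~\eqref{eq:1e}, we must therefore show that $F_\pi$ changes little when its argument is divided by a constant.

\subsection{Lowering the level of a test}

Call $(P,\theta)$ \emph{$\eta$-noisy} if there are $a\in\A$ and $b,b'\in\B$ with
\begin{equation}\label{eq:noisy}
P(a)W_\theta(b|a)\ge\eta,\qquad P(a)W_\theta(b'|a)\ge\eta,\qquad P_\theta(a|b')\le(1-\eta)P_\theta(a|b).
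\end{equation}
If $V_\theta(P)>0$, then there is an $\eta>0$ for which all pairs near $(P,\theta)$ are $\eta$-noisy. Conversely, \eqref{eq:noisy} implies
\begin{equation}\label{eq:Vlow}
V_\theta(P)\ge P(a)W_\theta(b|a)W_\theta(b'|a)\log^2(1-\eta)\ge\eta^4 .
\end{equation}

The idea of the next lemma is to make a test stricter by treating $j$ occurrences of the pair $(a,b)$ as if they were the less informative pair $(a,b')$. A wrong codeword then passes less often, by a factor exponential in $j$. The transmitted codeword is hardly affected, because its pair counts fluctuate on the scale $\sqrt n$.

\begin{lemma}\label{lem:shift}
Let $0<\eta<1$ and $\rho=1-\eta/2$. There is a constant $c_1$, depending only on $\eta$ and the alphabets, with the following property. Let $(\pi,t)$ have level at most $u$, with $\pi$ exchangeable and $t$ a function of the joint type. For each integer $0\le j\le\sqrt n$ there is a test $t_j$ such that:
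\begin{enumerate}
\item[(a)] $(\pi,t_j)$ has level at most $|\A||\B|^2\rho^ju$;
\item[(b)] whenever $x\in\X_T$ and $(T,\theta)$ is $\eta$-noisy,
\[
\sum_yW_\theta^n(y|x)t_j(x,y)\ge\sum_yW_\theta^n(y|x)t(x,y)-\frac{c_1j}{\sqrt n}.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Take $t_0=t$, and let $j\ge1$. Let $J=(J_{ab})$ be the matrix of pair counts of $(x,y)$, with column sums $J_{\cdot b}$. Write $t(J)$ for the value of the test, and set $t(J)=0$ if $J$ has a negative entry. Write $\pi[J]$ for the probability of a single word whose letter counts are the row sums of $J$. For a fixed $y$ with letter counts $(J_{\cdot b})$, the number of $x$ giving the matrix $J$ is
\[
\nu(J)=\frac{\prod_bJ_{\cdot b}!}{\prod_{a,b}J_{ab}!}.
\]
The level condition therefore says that $\sum_J\pi[J]\nu(J)t(J)\le u$, whenever the sum runs over matrices with prescribed column sums.

A \emph{direction} $d$ is a matrix with $+1$ at some $(a,b)$, $-1$ at some $(a,b')$ in the same row, and zeros elsewhere. There are at most $|\A||\B|^2$ directions. Call $d$ \emph{admissible at $J$} if $J_{ab}\ge j$ and $\nu(J)\le\rho^j\nu(J-jd)$. Define
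\[
t_j(J)=\max\{t(J-jd): d\text{ admissible at }J\},
\]
with value zero if no direction is admissible. This definition does not involve the state.

(a) Subtracting $jd$ preserves row sums. So for admissible $d$,
\[
\pi[J]\,\nu(J)\,t(J-jd)\le\rho^j\,\pi[J-jd]\,\nu(J-jd)\,t(J-jd).
\]
Fix $d$, and let $J$ range over the matrices with given column sums at which $d$ is admissible. The matrices $J-jd$ are distinct and again have common column sums. The right-hand sides therefore add up to at most $\rho^ju$. Summing over $d$ proves (a).

(b) By enlarging $c_1$ we may assume that $n$ is large in terms of $\eta$ and the alphabets. Let $d$ be the direction given by~\eqref{eq:noisy} for $(T,\theta)$. Let $J$ be the random matrix of $(x,Y)$, where $Y\sim W_\theta^n(\cdot|x)$. When $J_{ab}\ge j$,
\begin{equation}\label{eq:ratio}
\frac{\nu(J)}{\nu(J-jd)}=\prod_{i=0}^{j-1}\frac{J_{\cdot b}-i}{J_{ab}-i}\cdot\frac{J_{ab'}+i+1}{J_{\cdot b'}+i+1}.
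\end{equation}
Let $\mathcal G$ be the event that every entry of $J/n$ is within $\epsilon$ of its mean, where $\epsilon\le\eta/2$ is small in terms of $\eta$ and the alphabets. Chebyshev's inequality gives $\Pbb[\mathcal G^c]=O(1/n)$. The four counts in~\eqref{eq:ratio} have means at least $\eta n$, and $j\le\sqrt n$. So on $\mathcal G$ we have $J_{ab}\ge j$, and each of the $j$ factors is within $\eta/2$ of $T_\theta(a|b')/T_\theta(a|b)\le1-\eta$. Thus $d$ is admissible on $\mathcal G$, and
\[
\Ebb\, t_j(J)\ge\Ebb\, t(J-jd)-O(1/n).
\]

It remains to compare the laws of $J-jd$ and $J$. Condition on $N=J_{ab}+J_{ab'}$ and on all the other entries; these are unchanged by subtracting $d$. Then $J_{ab}$ is binomial with $N$ trials and parameter
\[
\frac{W_\theta(b|a)}{W_\theta(b|a)+W_\theta(b'|a)}\in[\eta,1-\eta].
\]
A binomial law is unimodal, so its total variation distance from its unit shift equals its largest atom. That atom is $O(N^{-1/2})$. Since $N\ge\eta n$ on $\mathcal G$, the laws of $J-d$ and $J$ are at distance $O(n^{-1/2})$. By the triangle inequality, $\Ebb\,t(J-jd)\ge\Ebb\,t(J)-O(j/\sqrt n)$.
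\end{IEEEproof}

Nondegeneracy does not make every relevant input noisy. It does ensure that the other inputs can be replaced by better ones.

\begin{lemma}\label{lem:dich}
If $R$ is nondegenerate, there is $0<\delta<\min\{1,R/2\}$ such that every distribution $P$ satisfies at least one of the following.
\begin{enumerate}
\item[(i)] There is a $P^*$ with $I_\theta(P^*)\ge R+4\delta$ for every $\theta$ such that $I_\theta(P)\ge R-3\delta$.
\item[(ii)] $(P,\theta)$ is $\delta$-noisy for every $\theta$ such that $|I_\theta(P)-R|\le3\delta$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Otherwise, for each large $k$ some $P_k$ violates both conditions with $\delta=1/k$. Let $\theta_k$ witness the failure of (ii). Pass to a subsequence along which $(P_k,\theta_k)\to(P,\theta)$. Then $I_\theta(P)=R$ and $V_\theta(P)=0$.

The set $\Theta'=\{\theta':I_{\theta'}(P)\ge R\}$ contains $\theta$, and $C(\Theta')\ge R$. Nondegeneracy forces $C(\Theta')>R$. Let $P^*$ attain $C(\Theta')$. Since (i) fails for $P_k$, there is $\theta_k'$ with
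\[
I_{\theta_k'}(P_k)\ge R-3/k,\qquad I_{\theta_k'}(P^*)<R+4/k .
\]
A limit point $\theta'$ of these states lies in $\Theta'$ and has $I_{\theta'}(P^*)\le R$. This is a contradiction.
\end{IEEEproof}

\subsection{The minimax theorem}

\begin{theorem}\label{thm:main}
Let $R$ be nondegenerate. There are $\delta>0$ and $c<\infty$ such that, whenever $|\frac1n\log M-R|\le\delta$,
\[
\vlp(n,M)\le\lo(n,M)\le\up(n,M)\le\vdet(n,M)\le\vlp(n,M)+\frac c{\sqrt n}.
\]
If no rate is degenerate, this holds for all $n$ and $M$ with a single constant $c$.
\end{theorem}
\begin{IEEEproof}
Only the last inequality needs proof, and we may assume $n$ is large. Take $\delta$ from Lemma~\ref{lem:dich}. Let $(\pi,t)$ be an optimal relaxed code as in Lemma~\ref{lem:chain}. Let $t_j$ be the tests of Lemma~\ref{lem:shift} for $\eta=\delta$ and $u=1/M$.

\emph{Step 1: a new input distribution.}
Call a type $T$ \emph{movable} if it satisfies (i). By uniform continuity, each movable $T$ has a type $T^*$ such that $I_\theta(T^*)\ge R+3\delta$ whenever $I_\theta(T)\ge R-3\delta$. Let $\pi'$ be the restriction of $\pi$ to the types that are not movable. Let $\pi''$ be the measure obtained by spreading the mass $\pi(\X_T)$ of each movable $T$ uniformly over $\X_{T^*}$. Then $\widetilde\pi=\pi'+\pi''$ is an exchangeable distribution.

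Put $\gamma=n(R+2\delta)$. For $0\le j\le\sqrt n$, define a test $\widetilde t_j$ by
\[
\widetilde\pi\,\widetilde t_j=\pi'\max\{t_j,t^\gamma\}+\pi''t^\gamma .
\]
By Lemmas~\ref{lem:shift}(a) and~\ref{lem:types}(b), the level of $(\widetilde\pi,\widetilde t_j)$ is at most
\[
\frac{|\A||\B|^2\rho^j}M+\frac{(n+1)^{\kappa}e^{-n\delta}}M\le\frac{\beta\rho^j}M,\qquad \beta:=|\A||\B|^2+1 .
\]
Here we used $(n+1)^\kappa e^{-n\delta}\le\rho^{\sqrt n}$ for large $n$.

\emph{Step 2: the loss in a given state.}
Fix $\theta$. We follow the mass $\pi(\X_T)$ of each type $T$ and compare its contributions to $s_\theta(\pi,t)$ and to $s_\theta(\widetilde\pi,\widetilde t_j)$.
\begin{itemize}
\item Suppose $I_\theta(T)<R-3\delta$. Apply Lemma~\ref{lem:types}(a) with threshold $n(R-2\delta)$, together with~\eqref{eq:cheb}. The old contribution is at most $\pi(\X_T)O(1/n)+e^{-n\delta}$.
\item Suppose $T$ is movable and $I_\theta(T)\ge R-3\delta$, or $T$ is not movable and $I_\theta(T)>R+3\delta$. The mass now lies on a type of mutual information at least $R+3\delta$. By Lemma~\ref{lem:types}(b) and~\eqref{eq:cheb}, the new contribution is at least $\pi(\X_T)(1-O(1/n))$.
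\item In the remaining case, $T$ is not movable and $|I_\theta(T)-R|\le3\delta$. Then $(T,\theta)$ is $\delta$-noisy by (ii). By Lemma~\ref{lem:shift}(b), the loss is at most $\pi(\X_T)c_1j/\sqrt n$.
\end{itemize}
There are at most $(n+1)^{|\A|}$ types. Summing over them gives a constant $c_2\ge1$ with
\begin{equation}\label{eq:lip}
F_{\widetilde\pi}\Big(\frac{\beta\rho^j}M\Big)\ge1-\vlp(n,M)-\frac{c_2(j+1)}{\sqrt n}.
\end{equation}
For $j>\sqrt n$ the right-hand side is negative, so~\eqref{eq:lip} holds for all $j\ge0$.

\emph{Step 3: rounding.}
Let $j(Z)$ be the least $j\ge0$ with $\beta\rho^j/M\le Z$. A union bound gives
\[
\Pbb[j(Z)>i]=\Pbb[Z<\beta\rho^i/M]\le\beta\rho^i,
\]
so $\Ebb\,j(Z)\le\beta/(1-\rho)$. Since $F_{\widetilde\pi}$ is nondecreasing, \eqref{eq:lip} yields
\[
\Ebb F_{\widetilde\pi}(Z)\ge1-\vlp(n,M)-\frac{c_2}{\sqrt n}\Big(1+\frac\beta{1-\rho}\Big).
\]
As $M\ge e^{nR/2}$, Proposition~\ref{prop:round} applies and proves the first statement.

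Now suppose that no rate is degenerate. Finitely many of the intervals just obtained cover $[\Cl/2,\,1+\log|\A|]$. Smaller rates are covered by~\eqref{eq:small}. At larger rates, the inequality $\pi(x)t(x,y)\le1/M$ gives $1-\vlp\le|\A|^n/M\le e^{-n}$.
\end{IEEEproof}

By Corollary~\ref{cor:first} and Theorem~\ref{thm:main}, the gap can fail to vanish only at a rate that is both degenerate and a jump of $U$.

\subsection{The limiting value}

Fix $R>0$. For $r\in\mathbb R$, distributions $P,P'$ on $\A$, and $\lambda\ge0$, put
\[
e_\theta(r;P,P',\lambda)=
\begin{cases}
1&\text{if }I_\theta(P)<R,\\
\Phi_{V_\theta(P)}\big(r-\lambda(I_\theta(P')-R)\big)&\text{if }I_\theta(P)=R,\\
0&\text{if }I_\theta(P)>R,
\end{cases}
\]
and
\begin{equation}\label{eq:value}
\vartheta_\infty(q;R,r)=\inf_{P,P',\lambda}\int e_\theta(r;P,P',\lambda)\,dq(\theta).
\end{equation}
This is nondecreasing in $r$. The triple $(P,P',\lambda)$ describes codewords drawn from $P$, except for a fraction $\lambda/\sqrt n$ of the letters drawn from $P'$.

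\begin{theorem}\label{thm:value}
Let $\log M_n=nR+r\sqrt n+o(\sqrt n)$.
\begin{enumerate}
\item[(a)] For every $q$ and all $r'<r<r''$,
\[
\vartheta_\infty(q;R,r')\le\liminf_n\vartheta(q;n,M_n)\le\limsup_n\vartheta(q;n,M_n)\le\vartheta_\infty(q;R,r'').
\]
\item[(b)] If $R$ is nondegenerate, then $\vartheta_\infty(q;R,r)$ is continuous in $r$. If also $\Theta$ is finite, then $\vlp$, $\lo$, $\up$ and $\vdet$ at $(n,M_n)$ all converge to
\[
\max_q\ \vartheta_\infty(q;R,r).
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:value}.
\end{IEEEproof}

Taking $r=0$ gives the value of the game at every nondegenerate rate.

\emph{Example:} Return to the two states with $\Cl<C_1<C_2$, and let $R=C_1$, $r=0$. If $I_1(P)=R$, then $I_2(P)<R$, and the best error vector is $(e_1,e_2)=(\frac12,1)$. Otherwise $e_1=1$, and the best vector is $(1,0)$. The value is $\max_{q_1}\min\{1-q_1/2,\,q_1\}=2/3$. In particular, the left limit of $U$ at a jump need not be achievable, a question raised at the end of~\cite{JK}.

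Part (a) uses neither nondegeneracy nor $\Cl>0$. It therefore applies to any mixture of channels from $\A$ to $\B$. Following~\cite{YHN}, let $D_\epsilon(R)$ be the supremum of $\liminf_n(\log M_n-nR)/\sqrt n$ over sequences of codes for $W_q$ whose error probabilities have limit superior at most $\epsilon$.

\begin{corollary}\label{cor:mixed}
For every mixed memoryless channel with finite alphabets, every $R>0$ and every $0\le\epsilon<1$,
\[
D_\epsilon(R)=\sup\{r:\vartheta_\infty(q;R,r)\le\epsilon\}.
\]
\end{corollary}
\begin{IEEEproof}
Deleting a worst codeword shows that $\vartheta(q;n,M)$ is nondecreasing in $M$. Now apply Theorem~\ref{thm:value}(a).
\end{IEEEproof}

\emph{Example:} The direct bound of~\cite{YHN} is the one obtained by imposing $\lambda=0$ in~\eqref{eq:value}. It can be strictly smaller than $D_\epsilon(R)$. Take a noisy Z-channel and its mirror image, with unequal positive weights $q_1,q_2$. Let $R=\Cl$ and $0<\epsilon<\min\{q_1,q_2\}$. Only the uniform input has $I_1,I_2\ge R$, and at this input the two variances have a common value $v>0$. So $\lambda=0$ gives the solution $r_0$ of $\Phi_v(r_0)=\epsilon$. The derivatives of $I_1$ and $I_2$ at the uniform input are nonzero and opposite. Letting $P'$ approach it while $\lambda$ grows gives
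\[
\vartheta_\infty(q;R,r_0)\le\inf_z\big[q_1\Phi_v(r_0-z)+q_2\Phi_v(r_0+z)\big]<\epsilon,
\]
because the bracket has nonzero derivative at $z=0$. By continuity in $r$, $D_\epsilon(R)>r_0$.

\section{Tightness of the Bounds}\label{sec:tight}

\begin{theorem}\label{thm:tight}
\begin{enumerate}
\item[(a)] There is a family with two states such that, for $M=64^n$ and all large $n$, we have $\lo\le0.5$ and $\up\ge0.6$.
\item[(b)] For every integer $h\ge3$ there is a finite family such that, for $M=h^n$, we have $\lo\le2/h$ and $\liminf_n\up\ge1/e-3/h$.
\item[(c)] There is a family with two states and no degenerate rate such that, for $M=8^n$ and all large even $n$, we have $\up-\lo\ge0.04/\sqrt n$.
\end{enumerate}
\end{theorem}

Together with~\eqref{eq:1e}, part (b) shows that the supremum of $\limsup_n(\up-\lo)$ over all families and rates is exactly $1/e$.

All three parts use one construction. An input letter is a pair $(k,v)\in[K]\times[\ell]$, and $k$ is called its \emph{class}. A state is a set $\theta\subseteq[K]$ of \emph{clear} classes. With a fixed probability, the letter is erased. Otherwise the output is a vector $b\in[\ell]^K$. This vector is uniform on $\{b:b_k=v\}$ if $k\in\theta$, and uniform on $[\ell]^K$ if $k\notin\theta$.

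With common randomness, the team can pick one class and use it alone. Without it, several classes must coexist in one codebook, and their output sets overlap because they are independent. The obstruction is in the spirit of Witsenhausen's theorem on extracting a common bit~\cite{Wit}.

By Lemma~\ref{lem:derand}, $\up$ and $\vdet$ differ by an exponentially small amount in these examples. It is therefore enough to bound deterministic codes. Condition on the set $E$ of unerased positions, whose law depends on neither the word nor the state. Let $\mu$ be the uniform distribution on $([\ell]^K)^E$. We use three facts about the conditional success probability.

\begin{enumerate}
\item[(F1)] A word with $j$ clear letters in $E$ produces an output that is uniform on a set of $\mu$-measure $\ell^{-j}$. Decoding sets are disjoint, so the messages with at most $j$ clear letters in $E$ together contribute at most $\ell^j/M$.
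\item[(F2)] If all letters of $x$ in $E$ are clear, this set is a set $\Omega_x$ that does not depend on the state. It is determined by the output coordinates of the classes used by $x$. When $M=\ell^{|E|}$, the message contributes the $\mu$-measure of the part of $\Omega_x$ that is decoded to it.
\item[(F3)] Let $K=2$ and $M=\ell^{|E|}$, with states $\{1\}$ and $\{2\}$. Call a word \emph{pure} if it uses only one class. Let $\alpha_i$ be the fraction of messages with a pure word of class $i$. The contributions of the pure words, each taken in the state where it is clear, total at most $1-(1-\alpha_1)(1-\alpha_2)$. Indeed, the union of the sets $\Omega_x$ of class $i$ has measure at most $\alpha_i$, and the two unions are independent.
\end{enumerate}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:tight}(a)]
Take $K=2$, $\ell=64$, no erasures, and the states $\{1\}$ and $\{2\}$. Against any $q$, use all $\ell^n$ pure words of the class that is more likely to be clear. This gives $\lo\le1/2$.

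For a deterministic code, (F1) with $j=n-1$ and (F3) give
\[
s_i\le\alpha_i+\frac1\ell,\qquad s_1+s_2\le1-(1-\alpha_1)(1-\alpha_2)+\frac2\ell .
\]
Let $\alpha=\min\{\alpha_1,\alpha_2\}\le1/2$. The larger fraction is at most $1-\alpha$, so
\[
\min\{s_1,s_2\}\le\min\Big\{\alpha,\frac{1-\alpha+\alpha^2}2\Big\}+\frac1{64}\le\frac{3-\sqrt5}2+\frac1{64}<0.398 .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:tight}(b)]
Take $K=h^6$, $\ell=h$ and no erasures. The states are all sets that omit at most $2h^5$ classes. Against any $q$, some class is clear with probability at least $1-2/h$. Using all words of that class gives $\lo\le2/h$.

Fix a deterministic code, and count its words with multiplicity. Call a word \emph{wide} if it uses more than $h^2$ classes, and \emph{narrow} otherwise. A random set of $h^5$ classes misses a given wide word with probability at most $(1-1/h)^{h^2}\le1/h$. So some set $B_1$ of $h^5$ classes misses at most $M/h$ wide words. Let $B_2$ be the set of classes used by more than $M/h^3$ narrow words. Counting incidences gives $|B_2|\le h^5$. The jammer plays $\theta=[K]\setminus(B_1\cup B_2)$.

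By (F1), words with a letter that is not clear contribute at most $1/h$. The remaining wide words also contribute at most $1/h$. Let $\Omega_1,\dots,\Omega_L$, where $L\le M$, be the sets of the remaining narrow words. Each has measure $1/M$. Each of these words shares a class with at most $h^2\cdot M/h^3=M/h$ of the others.

We bound the union of these sets by the usual dependency-graph argument. Put $a_i=1-\mu(\Omega_1\cup\dots\cup\Omega_i)$. Let $H_i$ be the complement of the union of those $\Omega_j$, $j<i$, whose words share no class with the $i$th word. Then $\mu(H_i)\le a_{i-1}+1/h$, and $H_i$ is independent of $\Omega_i$. Therefore
\[
a_{i-1}-a_i\le\mu(\Omega_i\cap H_i)\le\frac{a_{i-1}+1/h}M .
\]
Equivalently, $a_i+1/h\ge(1-1/M)(a_{i-1}+1/h)$. Since $a_0=1$, we get $a_L\ge(1-1/M)^M-1/h$. By (F2), $\vdet\ge(1-1/M)^M-3/h$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:tight}(c)]
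Take the family of part (a), but with erasure probability $1/2$. The erasure symbol is reachable from every input, so no rate is degenerate. Let $n=2k$, so that $M=\ell^k$. Put
\[
N=|E|,\qquad p=\Pbb[N\ge k],\qquad \omega=\Pbb[N=k]\sim\sqrt{2/(\pi n)} .
\]
Every atom of $N$ is at most $\omega$.

\emph{The lower value.}
Against any $q$, use the class that is more likely to be clear, with a random linear code of dimension $k$ over $\mathbb F_\ell$. A uniformly random $k\times(k+i)$ matrix has rank less than $k$ with probability at most $\ell^{-i}/(\ell-1)$. Summing over $i\ge0$ gives
\begin{equation}\label{eq:clow}
2(1-\lo)\ge p-\frac{\ell}{(\ell-1)^2}\,\omega\ge p-0.02\,\omega .
\end{equation}

\emph{The upper value.}
Fix a deterministic code. For a given word, let $N_i$ be its number of letters of class $i$ in $E$, so that $N_1+N_2=N$. Say that the message is \emph{heard in state $i$} if $N\ge k$ and $N_i\ge2k-N$. By (F1), the messages not heard in state $i$ contribute at most $\ell^{N-k}$ if $N<k$, and at most $\ell^{k-N-1}$ if $N\ge k$. After averaging over $E$, they contribute at most $2\omega/63$ to $s_i$.

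Suppose first that $\alpha_1>0.6$; the case $\alpha_2>0.6$ is symmetric. A pure word of class $1$ is heard in state $2$ only when $N=n$. Hence $2s_2\le0.8p+O(\omega)$, which is less than $p-\omega$ for large $n$.

Now suppose $\alpha_1,\alpha_2\le0.6$. We bound the contribution of heard messages to $s_1+s_2$, given $N$.
\begin{itemize}
\item The event $N\ge4k/3$ has exponentially small probability.
\item If $k<N<4k/3$, no message is heard in both states, since that would require $N\ge4k-2N$. The contribution is at most one.
\item If $N=k$, a message is heard only if all its letters in $E$ have the same class, and then in just one state. For a word that is not pure, this has probability at most $\binom{2k-1}k/\binom{2k}k=1/2$ when $k\ge2$. Combining this with (F3), the contribution is at most
\[
1-(1-\alpha_1)(1-\alpha_2)+\frac{1-\alpha_1-\alpha_2}2=\frac34-\Big(\alpha_1-\frac12\Big)\Big(\alpha_2-\frac12\Big)\le0.8 .
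\]
\end{itemize}
Thus $s_1+s_2\le p-0.2\,\omega+4\omega/63+o(\omega)$.

In all cases, $2(1-\vdet)\le p-0.13\,\omega$ for large $n$. With~\eqref{eq:clow}, this gives $\vdet-\lo\ge0.055\,\omega$. The claim follows because $0.055\sqrt{2/\pi}>0.043$.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

At every nondegenerate rate, the game between a code and a jammer has an approximate saddle point with error $O(n^{-1/2})$, and the code may be taken deterministic. At a degenerate rate the gap can persist, and its worst limiting size is $1/e$. Both bounds are sharp. We have not determined the two limits for a given family at a degenerate jump of $U$; the examples suggest that they depend on packing properties of the channels. The formula for the value at a jump is proved only for finitely many states, although the bounds on the gap hold for every compact family.

\appendices

\section{Proof of Lemma~\ref{lem:types}}\label{app:types}

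(a) The pairs $(x,y)$ with $W^n_\theta(y|x)>e^\gamma(TW_\theta)^n(y)$ contribute at most $\pi(\X_T)(1-G_\theta(T,\gamma))$. The others contribute at most
\[
e^\gamma\sum_y(TW_\theta)^n(y)\sum_x\pi(x)t(x,y)\le ue^\gamma .
\]

(b) Fix $y$ and a joint type with input marginal $T$ and mutual information $\widehat I$. By the standard bounds on type classes~\cite[Ch.~2]{CK}, the fraction of $x\in\X_T$ having this joint type with $y$ is at most $(n+1)^{|\A|}e^{-n\widehat I}$. There are at most $(n+1)^{|\A||\B|}$ joint types, which gives the bound on the level. Next let $\widehat W$ be the conditional type of $Y$ given $x$. Then
\[
\frac\imath n=\widehat I(x,Y)-\sum_aT(a)D\big(\widehat W(\cdot|a)\,\|\,W_\theta(\cdot|a)\big)+D(T\widehat W\|TW_\theta)\le\widehat I(x,Y),
\]
by convexity of divergence. So $t^\gamma(x,Y)=1$ whenever $\imath>\gamma$.

(c) Every code gives a relaxed code of level $1/M$. For the lower bound, sum (a) over the at most $(n+1)^{|\A|}$ types with $\gamma=\gamma^-$, and integrate over $\theta$. For the upper bound, draw the codewords independently and uniformly from $\X_T$. Decode to a message accepted by $t^{\gamma^+}$. By (b), the transmitted word is rejected with probability at most $\int G_\theta(T,\gamma^+)\,dq$. Each other word is accepted with probability at most $1/(nM)$.

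\section{Proof of Proposition~\ref{prop:round}}\label{app:round}

Choose $\Theta_0\subseteq\Theta$, of size $K_0\le(n^2+1)^{|\A||\B|}$, such that every $W_\theta$ is entrywise within $n^{-2}$ of a member of $\Theta_0$. Replacing $\theta$ by that member changes the success probability of any code by at most $|\B|/n$. It therefore suffices to find a code that is good on $\Theta_0$.

Draw $X_1,\dots,X_M$ independently from $\pi$. For a distribution $q$ on $\Theta_0$, let
\[
\Psi_q=\frac1M\sum_y\max_mW_q(y|X_m).
\]
This is the success probability of the best decoder for this codebook on $W_q$.

\emph{The mean.}
The following computation is essentially that of~\cite{EF,BF}. Let $\phi_y$ be the nonincreasing function on $(0,1)$ that has, under Lebesgue measure, the law of $W_q(y|X_1)$. Then
\[
\Ebb\Psi_q=\frac1M\sum_y\int_0^1\phi_y(u)\,M(1-u)^{M-1}du=\Ebb\sum_y\int_0^Z\phi_y(u)\,du .
\]
If $(\pi,t)$ has level at most $z$, then $\sum_x\pi(x)t(x,y)W_q(y|x)\le\int_0^z\phi_y(u)\,du$ for every $y$. Hence $\sum_y\int_0^z\phi_y(u)\,du\ge F_\pi(z)$, and $\Ebb\Psi_q\ge\Ebb F_\pi(Z)$ for every $q$.

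\emph{One codebook for all $q$.}
Changing one codeword changes $\Psi_q$ by at most $1/M$. McDiarmid's inequality~\cite{McD} gives $\Pbb[\Psi_q<\Ebb\Psi_q-\tau]\le e^{-2M\tau^2}$. Take $\tau=\sqrt{K_0\log(M+1)/M}$, and apply a union bound over the at most $(M+1)^{K_0}$ distributions whose entries are multiples of $1/M$. Every $q$ is within $K_0/M$ of one of these in $\ell_1$ distance, and $|\Psi_q-\Psi_{q'}|\le\|q-q'\|_1$. So some codebook satisfies
\[
\min_q\Psi_q\ge\Ebb F_\pi(Z)-\tau-K_0/M .
\]

\emph{One decoder for all states.}
With the codebook fixed, the success probability is bilinear in $q$ and the stochastic decoder. By von Neumann's minimax theorem, one stochastic decoder has success probability at least $\min_q\Psi_q$ in every state of $\Theta_0$. Lemma~\ref{lem:derand} now gives a deterministic code. The total loss is at most
\[
\tau+\frac{K_0}M+\sqrt{\frac{2K_0}M}+\frac{|\B|}n,
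\]
which is $O(1/n)$ when $M\ge n^{2|\A||\B|+3}$.

\section{Proof of Theorem~\ref{thm:value}}\label{app:value}

(a) We first fix $\theta$; in this paragraph and the next, constants may depend on it. Let $T_n\to P$ be types, and let $\gamma_n=nR+r\sqrt n+o(\sqrt n)$. Let $w$ be the least positive entry of $W_\theta$. For an input distribution $T$ with $T(a)>0$,
\[
\log w\le\log\frac{W_\theta(b|a)}{TW_\theta(b)}\le\log\frac1{T(a)}\qquad\text{whenever }W_\theta(b|a)>0 .
\]
This has two consequences. First, $V_\theta$ is continuous, since the term of a letter $a$ tends to zero with $T(a)$. Second, the independent summands of $\imath$ are $O(\log n)$. By Lindeberg's theorem, or by Chebyshev's inequality if $V_\theta(P)=0$, the law of $(\imath-nI_\theta(T_n))/\sqrt n$ converges to $\Phi_{V_\theta(P)}$ in the L\'evy metric.

If $I_\theta(P)=R$, it follows that
\begin{equation}\label{eq:pointwise}
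e_\theta(r';P,T_n,\sqrt n)-o(1)\le G_\theta(T_n,\gamma_n)\le e_\theta(r'';P,T_n,\sqrt n)+o(1).
\end{equation}
If $I_\theta(P)\ne R$, the same inequalities follow from~\eqref{eq:cheb}.

For the lower bound, let $T_n$ minimize the left-hand side of Lemma~\ref{lem:types}(c). Pass to a subsequence along which $\vartheta(q;n,M_n)$ tends to its limit inferior and $T_n\to P$. For each $n$, the triple $(P,T_n,\sqrt n)$ is allowed in~\eqref{eq:value}. So $\int e_\theta(r';P,T_n,\sqrt n)\,dq\ge\vartheta_\infty(q;R,r')$. Fatou's lemma, applied to the bounded differences in~\eqref{eq:pointwise}, gives the lower bound.

For the upper bound, fix $(P,P',\lambda)$. Let $T_n$ be a type within $O(1/n)$ of $(1-\lambda/\sqrt n)P+(\lambda/\sqrt n)P'$. This rounding changes mutual information by $O(\log n/n)$. If $I_\theta(P)=R$, concavity of mutual information gives
\[
\sqrt n\,(I_\theta(T_n)-R)\ge\lambda(I_\theta(P')-R)-o(1).
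\]
Apply~\eqref{eq:pointwise} with a number strictly between $r$ and $r''$ in place of $r''$. This gives
\[
\limsup_nG_\theta(T_n,\gamma_n)\le e_\theta(r'';P,P',\lambda)\qquad\text{for every }\theta .
\]
Now use Lemma~\ref{lem:types}(c) and the reverse Fatou lemma, and take the infimum over $(P,P',\lambda)$.

(b) Let $r_1<r_2$, and take $\delta$ from Lemma~\ref{lem:dich}. If $P$ satisfies (i), then $e_\theta(r_2;P^*,P^*,0)\le e_\theta(r_1;P,P',\lambda)$ for every $\theta$. If $P$ satisfies (ii), then~\eqref{eq:Vlow} gives $V_\theta(P)\ge\delta^4$ whenever $I_\theta(P)=R$. In that case
\[
e_\theta(r_2;P,P',\lambda)\le e_\theta(r_1;P,P',\lambda)+(r_2-r_1)/\delta^2 .
\]
Hence $\vartheta_\infty(q;R,\cdot)$ is Lipschitz. By (a), $\vartheta(q;n,M_n)\to\vartheta_\infty(q;R,r)$ for each $q$.

For finite $\Theta$, the functions $q\mapsto\vartheta(q;n,M_n)$ are $1$-Lipschitz in $\ell_1$ on a compact simplex. The convergence is therefore uniform, and $\lo(n,M_n)\to\max_q\vartheta_\infty(q;R,r)$. Theorem~\ref{thm:main} gives the same limit for the other three values.

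\end{document}
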